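\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Haus}{\mathcal{H}}
\DeclareMathOperator{\spt}{spt}

\title{A slicing proof that the standard lens \\ is the only locally minimizing $(1,2)$-cluster in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alama, Bronsard and Vriend showed that, up to rigid motions, the standard lens cluster is the only partition of the plane into one chamber of unit area and two of infinite area which locally minimizes perimeter. We give a short proof from the basic properties of sets of finite perimeter. Slicing by parallel lines yields a sharp inequality, with its equality case, for clusters that are flat outside a bounded set. Slicing by concentric circles shows that this inequality applies to any local minimizer in arbitrarily large disks. The argument needs no regularity theory, double bubble theorem, symmetrization or blow-down.
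\end{abstract}

\section{Introduction}

The standard lens cluster is formed by placing a lens on a straight line, so that its two circular arcs meet the two remaining rays at 120 degree angles. Alama, Bronsard and Vriend \cite{ABV}, motivated by a model of triblock copolymers, proved that it is the unique solution of the planar partitioning problem with one finite and two infinite areas. In this article we derive both halves of their theorem, minimality and uniqueness, from one elementary inequality.

In \cite{ABV}, minimality is deduced from the double bubble theorem \cite{Foisy} by letting one bubble grow. Uniqueness is obtained from the regularity theory for minimizing clusters and a study of the resulting network of arcs. Novaga, Paolini and Tortorelli \cite{NPT} gave another proof, as part of a general theory based on a closure theorem, regularity and blow-downs. Bronsard and Novack \cite{BN} treated higher dimensions and weighted perimeters. For equal weights they can obtain minimality by symmetrization. Their uniqueness proof combines the asymptotics of exterior minimal surfaces, a rigidity theorem for Steiner's inequality \cite{BCF}, and the solution of the liquid drop problem in a half-space. More recently, Bonacini, Cristoferi and Topaloglu \cite{BCT} proved a stability inequality for the lens, and Ben\'itez Sesmilo \cite{Benitez} studied anisotropic perimeters, again by way of regularity theory.

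Our proof uses none of these results, but it borrows several ideas. Projecting the interface between the infinite chambers onto a line is a step in the symmetrization argument of \cite{BN}, which is the closest earlier work. The test function in Section 2 adapts E.~Schmidt's proof of the isoperimetric inequality \cite{Schmidt} (see \cite[Section 1-7]{doCarmo}), in which a curve is compared with a circle of the same width. The competitors in Section 3 are variants of two in \cite{ABV}: one bounds the perimeter of the finite chamber, and the other, credited there to F.~Morgan, limits the number of unbounded interfaces. A reduction to a disk with flat boundary data also appears in \cite{Benitez}. What we add is the direct proof of Proposition~\ref{key} with its equality case, and the observation that it can be applied to a minimizer without knowing anything about its regularity or its asymptotic shape.

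\subsection*{Clusters}

We follow the notation of \cite{ABV,Maggi}. Thus $|E|$ is the Lebesgue measure of $E$, $\partial^*E$ its reduced boundary, $\nu_E=(\nu_x,\nu_y)$ its outer normal, $\mu_E$ its Gauss--Green measure, and $P(E;F)=\Haus^1(\partial^*E\cap F)$. The open disk of radius $r$ about the origin is $B_r$.

\begin{defn}
A \textit{partition} is a triple $\X=(\X(1),\X(2),\X(3))$ of sets of locally finite perimeter, the \textit{chambers}, which are disjoint and cover $\R^2$ up to null sets. It is a \textit{$(1,2)$-cluster} if $0<|\X(1)|<\infty$ and $|\X(2)|=|\X(3)|=\infty$. Its \textit{interfaces} are the sets $\X(j,k)=\partial^*\X(j)\cap\partial^*\X(k)$, $j<k$, and its \textit{relative perimeter} in a Borel set $F$ is
\[
P(\X;F)=\sum_{j<k}\Haus^1(\X(j,k)\cap F).
\]
\end{defn}

\begin{defn}
A $(1,2)$-cluster $\X$, normalized so that $\spt\mu_{\X(j)}=\partial\X(j)$ for each $j$, is \textit{locally minimizing} if
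\[
P(\X;B_r)\le P(\X';B_r)
\]
whenever $r>0$ and $\X'$ is a $(1,2)$-cluster with $|\X'(1)|=|\X(1)|$ and $\X'(j)\Delta\X(j)\subset\subset B_r$ for each $j$.
\end{defn}

The chamber $\X(1)$ is not assumed to be bounded, connected, or of finite perimeter. We identify partitions that agree almost everywhere, and when restricting a chamber to a line or a circle we represent it by its points of density one.

Besides the Gauss--Green formula, we use the following standard facts.
\begin{enumerate}[label=(\Alph*)]
\item\label{interfaces} \textit{Interfaces} \cite[Proposition 29.4]{Maggi}. Up to an $\Haus^1$-null set, $\partial^*\X(j)$ is the disjoint union of the two interfaces that involve $\X(j)$. Along an interface the two chambers have opposite normals. In particular, $2P(\X;F)=\sum_jP(\X(j);F)$.

\item\label{slicing} \textit{Slicing} (Vol'pert's theorem, see \cite[Theorem 2.4]{BCF}; for circles, use polar coordinates). Almost every vertical line, and almost every circle $\partial B_r$, meets the interfaces in a locally finite set. This set cuts the line or circle into pieces, each lying in one chamber up to an $\Haus^1$-null set. The points of $\X(j,k)$ are those that separate a piece in $\X(j)$ from a piece in $\X(k)$.

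\item\label{coarea} \textit{Coarea} \cite[Theorem 2.93]{AFP}. If $\Gamma$ is a countably $\Haus^1$-rectifiable set with unit normal $\nu$, and $\varphi$ is a Borel function that is nonnegative or $\Haus^1$-integrable on $\Gamma$, then
\[
\int_\Gamma \varphi\,|\nu_y|\,d\Haus^1=\int_\R\ \sum_{y:\,(x,y)\in\Gamma}\varphi(x,y)\,dx,
\qquad
\int_0^r\#(\Gamma\cap\partial B_t)\,dt\le\Haus^1(\Gamma\cap B_r).
\]

\item\label{gluing} \textit{Gluing} \cite[Chapter 16]{Maggi}. Suppose the interfaces of two partitions meet $\partial B_r$ in $\Haus^1$-null sets. Take the first partition inside $B_r$ and the second outside. The result is a partition whose perimeter on $\partial B_r$ is the length of the set of points of $\partial B_r$ that the two partitions assign to different chambers.

\item\label{relative} \textit{Relative isoperimetric inequality} \cite[Section 3.4]{AFP}. There is an absolute constant $c>0$ such that $P(G;B_r)^2\ge c\min\{|G\cap B_r|,|B_r\setminus G|\}$ for every set $G$ of locally finite perimeter and every $r>0$.
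\end{enumerate}

\subsection*{The Main Result}

Let $\F=(\emptyset,\{y>0\},\{y<0\})$ be the \textit{flat partition}, and set
\[
\kappa=\frac{2\pi}{3}-\frac{\sqrt3}{2}=1.228\ldots
\]

\begin{defn}
The \textit{lens} of radius $\rho>0$ is
\[
L_\rho=\Big\{(x,y):\ |x|<\tfrac{\sqrt3}{2}\rho,\ \ |y|<\sqrt{\rho^2-x^2}-\tfrac12\rho\Big\}.
\]
It has area $\kappa\rho^2$, width $\sqrt3\rho$ and perimeter $\frac{4\pi}{3}\rho$. A \textit{lens cluster} is any image under a rigid motion of
\[
\mathcal{L}_\rho=\big(L_\rho,\ \F(2)\setminus L_\rho,\ \F(3)\setminus L_\rho\big).
\]
The \textit{standard lens cluster} is $\X_\infty=\mathcal{L}_R$ with $R=\kappa^{-1/2}$, so that its lens has unit area.
\end{defn}

\begin{thm}[Main Result, \cite{ABV}]\label{main}
The cluster $\X_\infty$ is locally minimizing. Conversely, every locally minimizing $(1,2)$-cluster in $\R^2$ with areas $(1,\infty,\infty)$ is the image of $\X_\infty$ under a rigid motion.
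\end{thm}

Section 2 contains the inequality for clusters that are flat outside a bounded set, from which minimality follows at once. For uniqueness, we find large circles that meet the interfaces of a given minimizer in exactly two points. We then continue the minimizer outside such a circle by the line through these points, and apply the equality case. This is done in Section 3, and Section 4 contains some remarks.

\section{A Sharp Inequality}

\begin{prop}\label{key}
Let $I$ be a bounded open interval and $S=I\times\R$. If a $(1,2)$-cluster $\Y$ agrees with $\F$ outside a compact subset of $S$, then
\begin{equation}\label{sharp}
P(\Y;S)\ \ge\ |I|+2\sqrt{\kappa\,|\Y(1)|}.
\end{equation}
Equality holds if and only if $\Y$ is a horizontal translate of some $\mathcal{L}_\rho$.
\end{prop}

\begin{proof}
Write $E=\Y(1)$, and let $A\subset I$ be the set of $x$ for which the vertical line over $x$ meets $E$ in positive length. Far down, each vertical line lies in $\Y(3)$, and far up it lies in $\Y(2)$. By \ref{slicing}, the line therefore meets $\partial^*E$ at least twice for a.e.\ $x\in A$, and it meets $\Y(2,3)$ at least once for a.e.\ $x\in I\setminus A$. The second fact and \ref{coarea} give
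\begin{equation}\label{flatpart}
\Haus^1(\Y(2,3)\cap S)\ \ge\ \int_{\Y(2,3)\cap S}|\nu_y|\,d\Haus^1\ \ge\ |I|-|A|.
\end{equation}

Next we compare $E$ with the lens of width $|A|$. Define
\[
\rho=\frac{|A|}{\sqrt3}>0,\qquad T(x)=-\frac{\sqrt3}{2}+\frac{|A\cap(-\infty,x)|}{\rho}.
\]
The function $T$ is Lipschitz and nondecreasing, runs from $-\sqrt3/2$ to $\sqrt3/2$, and satisfies $T'=\mathbf{1}_A/\rho$ a.e. The Gauss--Green formula for the field $(T(x),0)$, justified by mollifying $T$, gives
\[
\int_{\partial^*E}T\nu_x\,d\Haus^1=\int_ET'(x)\,dx\,dy=\frac{|E|}{\rho},
\]
and the substitution $t=T(x)$ gives
\[
2\int_A\sqrt{1-T^2}\,dx=2\rho\int_{-\sqrt3/2}^{\sqrt3/2}\sqrt{1-t^2}\,dt=(\kappa+\sqrt3)\rho=\kappa\rho+|A|.
\]
Since $(T,\sqrt{1-T^2})$ is a unit vector, the Cauchy--Schwarz inequality and \ref{coarea} now yield
\begin{equation}\label{lenspart}
\begin{aligned}
P(E)&\ge\int_{\partial^*E}\Big(T\nu_x+\sqrt{1-T^2}\,|\nu_y|\Big)\,d\Haus^1\\
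&\ge\frac{|E|}{\rho}+2\int_A\sqrt{1-T^2}\,dx\ =\ \frac{|E|}{\rho}+\kappa\rho+|A|.
\end{aligned}
\end{equation}
By \ref{interfaces}, the left-hand sides of \eqref{flatpart} and \eqref{lenspart} add up to $P(\Y;S)$. Hence
\[
P(\Y;S)\ \ge\ |I|+\frac{|E|}{\rho}+\kappa\rho\ \ge\ |I|+2\sqrt{\kappa|E|},
\]
which is \eqref{sharp}. A horizontal translate of $\mathcal{L}_\rho$ attains equality, because its perimeter in $S$ is $|I|-\sqrt3\rho+\frac{4\pi}{3}\rho=|I|+2\kappa\rho$.

Conversely, suppose that equality holds in \eqref{sharp}, and hence throughout \eqref{flatpart} and \eqref{lenspart}. The first inequality in each shows that, $\Haus^1$-a.e.,
\begin{equation}\label{normals}
\nu_x=0\ \text{ on }\Y(2,3),\qquad (\nu_x,|\nu_y|)=\big(T,\sqrt{1-T^2}\big)\ \text{ on }\partial^*E.
\end{equation}
Since $\sqrt{1-T^2}\ge\frac12$, the second inequality in each shows that almost every vertical line has no crossings beyond those we counted. Read upwards, the line thus passes through $\Y(3),E,\Y(2)$ if $x\in A$, and through $\Y(3),\Y(2)$ otherwise. So there are bounded measurable functions $g\le f$, vanishing outside $I$, such that up to null sets
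\[
\Y(2)=\{y>f(x)\},\qquad \Y(3)=\{y<g(x)\},\qquad A=\{f>g\}.
\]

Let $\zeta\in C_c^1(\R)$. Apply the Gauss--Green formula on $\Y(2)$ to the field $(\zeta(x)\chi(y),0)$, where the cutoff $\chi$ equals $1$ on a sufficiently large interval. By \eqref{normals} only $\Y(1,2)$ contributes to the boundary term, and there the normal of $\Y(2)$ is $-\nu_E$. Using \ref{coarea} once more, we find
\[
-\int_\R f\zeta'\,dx=-\int_{\Y(1,2)}\zeta\,T\,d\Haus^1=-\int_A\frac{\zeta\,T}{\sqrt{1-T^2}}\,dx=\int_\R\zeta\,\big(\rho\sqrt{1-T^2}\,\big)'\,dx.
\]
Thus $f-\rho\sqrt{1-T^2}$ is a.e.\ constant. To the left of $I$ we have $f=0$ and $T=-\sqrt3/2$, so
\[
f=\rho\sqrt{1-T^2}-\tfrac12\rho .
\]
The same computation on $\Y(3)$ gives $g=-f$. Therefore $A=\{|T|<\sqrt3/2\}$ up to a null set, and this is an interval because $T$ is monotone. If $x_0$ is its midpoint, then $T=(x-x_0)/\rho$ on it. Hence $f=\sqrt{\rho^2-(x-x_0)^2}-\frac12\rho$ on this interval and $f=0$ elsewhere, that is, $\Y=\mathcal{L}_\rho+(x_0,0)$.
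\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Minimality of $\X_\infty$}

Let $\X'$ be a competitor for $\X_\infty$ in $B_r$, and choose a strip $S=I\times\R$ containing the closures of $B_r$ and $L_R$. Proposition~\ref{key} gives
\[
P(\X';S)\ge|I|+2\sqrt\kappa=P(\X_\infty;S).
\]
The two clusters have the same finite perimeter in $S\setminus B_r$, so $P(\X';B_r)\ge P(\X_\infty;B_r)$.

\subsection*{Uniqueness of the minimizer}

Let $\M$ be a locally minimizing $(1,2)$-cluster with $|\M(1)|=1$. Call a radius $r>1$ \textit{generic} if \ref{slicing} holds for $\M$ on $\partial B_r$. For such $r$, let $N(r)$ be the number of interface points on $\partial B_r$, and put
\[
e(r)=\Haus^1(\M(1)\cap\partial B_r),\qquad \lambda(r)=\min_{j=2,3}\Haus^1(\M(j)\cap\partial B_r)\le\pi r.
\]
Note that $\int_1^\infty e(r)\,dr\le1$.

Minimality will be used only in the following form. Let $r$ be generic, and let $\Z$ be a partition with $|\Z(1)\cap B_r|=|\M(1)\cap B_r|$ whose interfaces meet $\partial B_r$ in an $\Haus^1$-null set. The cluster equal to $\Z$ in $B_r$ and to $\M$ elsewhere is a competitor in $B_{r+1}$. So by \ref{gluing},
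\begin{equation}\label{compare}
P(\M;B_r)\le P(\Z;B_r)+\Haus^1\big(\{\text{points of $\partial B_r$ where $\Z$ and $\M$ differ}\}\big).
\end{equation}

\begin{lem}\label{bounds}
We have $P(\M(1))\le4\sqrt\pi$, and for every generic $r$,
\begin{equation}\label{upper}
P(\M;B_r)\le2\sqrt\pi+e(r)+\lambda(r).
\end{equation}
\end{lem}

\begin{proof}
Let $D\subset\subset B_r$ be the disk about the origin of area $|\M(1)\cap B_r|\le1$. We apply \eqref{compare} to partitions of the form
\[
\Z=\big(D,\ G\setminus D,\ \R^2\setminus(G\cup D)\big),
\]
for which $P(\Z;B_r)\le2\sqrt\pi+P(G;B_r)$. The choices $G=\R^2$ and $G=\emptyset$ give \eqref{upper}. The choices $G=\M(2)$ and $G=\R^2\setminus\M(3)$ give
\[
P(\M;B_r)\le2\sqrt\pi+P(\M(j);B_r)+e(r),\qquad j=2,3.
\]
Adding these two inequalities and using \ref{interfaces}, we get $P(\M(1);B_r)\le4\sqrt\pi+2e(r)$. Since $e$ is integrable, we may let $r\to\infty$ along generic radii for which $e(r)\to0$.
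\end{proof}

Call a generic radius \textit{clean} if $e(r)=0$. A circle of clean radius is divided into arcs lying alternately in $\M(2)$ and $\M(3)$, so $N(r)$ is even. We finish the proof in five steps, writing $C$ for constants independent of $r$.

\begin{enumerate}
\item \textit{The radii that are not clean form a set of finite measure.} If $r$ is generic and $e(r)>0$, then either $e(r)=2\pi r$ or $\partial B_r$ meets $\partial^*\M(1)$. The first happens on a set of finite measure because $e$ is integrable. The second happens on a set of measure at most $P(\M(1))<\infty$, by \ref{coarea}.

\item \textit{For all large clean $r$ we have $N(r)\ge2$ and $\lambda(r)\ge\pi r/2$.} Both $\M(2)$ and its complement have infinite area, so $P(\M;B_r)\to\infty$ by \ref{relative}. By \eqref{upper}, $\lambda(r)>0$ for all large clean $r$, and hence $N(r)\ge2$. Now \eqref{upper}, \ref{coarea} and Step 1 give, for clean $r$,
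\begin{equation}\label{count}
2\sqrt\pi+\lambda(r)\ \ge\ P(\M;B_r)\ \ge\ \int_1^rN(t)\,dt\ \ge\ 2r-C,
\end{equation}
and $2>\pi/2$.

\item \textit{There are arbitrarily large clean $r$ with $N(r)=2$.} Otherwise $N(r)\ge4$ for all large clean $r$. The integral in \eqref{count} is then at least $4r-C$, which contradicts $\lambda(r)\le\pi r$.

\item \textit{If $r$ is large and clean and $N(r)=2$, then $\M$ agrees in $B_r$ with a lens cluster $\Y_r$ whose lens lies in $B_r$.} Let $p,q$ be the two interface points on $\partial B_r$. Let $\F'$ be the rigid image of $\F$ whose interface is the line $pq$ and which agrees with $\M$ on $\partial B_r$. Define $\Y_r$ to be $\M$ in $B_r$ and $\F'$ outside. Its first chamber has area $a=|\M(1)\cap B_r|\le1$, which is positive for large $r$.

Let $\Z$ be the lens cluster obtained from $\F'$ by inserting a lens of area $a$ centered at the midpoint of $pq$. By Step 2 the shorter arc from $p$ to $q$ subtends at least a right angle, so this midpoint is within distance $r/\sqrt2$ of the origin. The lens is within distance $\frac{\sqrt3}{2}R<1$ of its center, so it is compactly contained in $B_r$ once $r\ge4$. Thus $\Z$ agrees with $\M$ on $\partial B_r$, and \eqref{compare} gives $P(\Y_r;B_r)\le P(\Z;B_r)$.

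The clusters $\Y_r$ and $\Z$ coincide outside $B_r$, and by \ref{gluing} neither has perimeter on $\partial B_r$. Hence $P(\Y_r;S)\le P(\Z;S)$ for any strip $S\supset\overline{B_r}$ of finite width perpendicular to $pq$. In coordinates for which $\F'=\F$, the cluster $\Z$ attains equality in \eqref{sharp}, and therefore so does $\Y_r$. By Proposition~\ref{key}, $\Y_r$ is a lens cluster.

\item \textit{The cluster $\Y_r$ does not depend on $r$.} Let $r<s$ be two radii as in Step 4. The lens of $\Y_s$ is open and connected, and it meets $B_r$. It cannot meet $\partial B_r$, since $e(r)=0$. So it lies in $B_r$ and equals the lens of $\Y_r$. A lens determines its cluster up to exchanging the two infinite chambers, and both clusters agree with $\M$ in $B_r$. Hence $\Y_s=\Y_r$.
\end{enumerate}

Letting $s\to\infty$, we conclude that $\M=\Y_r$. This is a lens cluster whose lens has unit area, so it is a rigid image of $\X_\infty$. \qed

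\section{Some remarks}

The shape of the lens can be read off from Wulff's construction. In the notation of Section 2, the quantity $P(E)-|A|$ is at least $\int_{\partial^*E}(1-\frac12|\nu_y|)\,d\Haus^1$. The Wulff shape of this integrand is the intersection of the unit disks centered at $(0,\pm\frac12)$, which is $L_1$. Inequality \eqref{sharp} can therefore also be deduced from \eqref{flatpart} and Wulff's inequality, in the spirit of the treatment of sessile drops in \cite{KS}. The function $T$ makes this unnecessary, and it also gives the equality case.

The uniqueness argument is planar in an essential way. In the plane, a set of finite area and finite perimeter misses most large circles, and interface points on a circle can be counted. Some restriction on the dimension is unavoidable: uniqueness holds in $\R^n$ for $n\le7$ \cite{BN}, but it fails in $\R^8$ \cite{BNNS,NPT2}.

The two further clusters conjectured in \cite{ABV} to be minimizing, the peanut and the tailor's chalk, were shown to be the unique minimizers in \cite{NPT}, with the help of the triple bubble theorem. We do not know whether they admit a proof like the one given here.

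\end{document}
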